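\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subproperty}[theorem]{Subproperty}

\newcommand{\ucv}{\ensuremath{\mathrm{UCV}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\mathcal{D}}
\newcommand{\tp}{\mathrm{tp}}

\title{Logical Queries over Views:\\ A Short Proof of the Bounded Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Bailey, Dong and To that every satisfiable first order query over unary conjunctive views has a model of doubly exponential size. Our main result is a short, self-contained proof. The finite model is written down explicitly. If views have length at most $m$, each of its elements consists of $m+1$ elements of the original model and a counter modulo $m+1$. Any match of a view is carried back to the original model by a coordinate projection, chosen by the pigeonhole principle. No unravelling, graph of large girth or decomposition of queries is needed. We then show that the construction also accommodates equality outside the views.
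\end{abstract}

\noindent\textbf{Keywords:} satisfiability, unary view, conjunctive query, bounded model property, finite controllability.

\section{Introduction}

Views often provide the only access to a database, so that queries and constraints have to be phrased in terms of them. Bailey, Dong and To \cite{BDT} studied the language \ucv{} of first order queries over unary conjunctive views. They proved it decidable by showing that a satisfiable query has a model of doubly exponential size. Their theorem has since been generalised to the unary negation and guarded negation fragments \cite{tCS,BtCS}. In this paper, we give a proof that uses only Skolem functions and the pigeonhole principle.

\subsection{Informal Statement of the Problem}

Consider the following views and query, taken from \cite{BDT}:
\[
V_1(x)\leftarrow E(x,y),\qquad V_2(x)\leftarrow E(x,x),\qquad
\forall x\,(V_1(x)\wedge\neg V_2(x)).
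\]
An infinite directed path is a model. In a finite model, witnesses for $V_1$ have to be reused, and this creates cycles. A new cycle may put an element into a view to which it should not belong, as a loop would do for $V_2$. The problem is to reuse witnesses safely when the bodies of the views are arbitrary, possibly cyclic or disconnected, and the relations have any arity.

\subsection{Contributions}

Our contribution is a new proof of \cite[Theorem 4.1]{BDT}, in full generality. The idea is to follow witnesses in $m+1$ copies of the given model at once, where $m$ bounds the length of the views.
\begin{itemize}
\item At each step one copy is restarted from a finite set of representatives, the copies taking turns. No copy gets more than $m$ steps away from a representative, so the resulting structure is finite.
\item A match of a view involves at most $m$ steps, so some copy is restarted in none of them. Reading that copy gives a match in the given model.
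\end{itemize}
In particular, we never have to analyse the cycles of the new structure or the shape of a view.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:def} recalls the logic. Section~\ref{sec:main} contains the proof, and Section~\ref{sec:ext} adapts it to equality. Section~\ref{sec:related} compares it with earlier proofs and credits the ideas it draws on. Section~\ref{sec:summary} concludes.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{BDT}. A \emph{vocabulary} $\sigma$ is a finite set of relation symbols of positive arity.\footnote{Symbols of arity zero do no harm. Any such tuple in the structure built below is already true in the given model, so it can be ignored in the proof of Subproperty~\ref{sp:views}. The bound on the number of views gains a factor $2^{|\sigma|}$.} A $\sigma$-structure $\bA$ is given by a non-empty, possibly infinite universe $A$ and the set $\db(\bA)$ of \emph{tuples} $R(a_1,\dots,a_r)$ that are true in it. It is a \emph{model} of a formula if the formula holds in it under some valuation.

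A (unary conjunctive) \emph{view} is a rule
\[
V(x)\leftarrow R_1(u_1),\dots,R_s(u_s),
\]
where the $u_t$ are lists of variables, at least one of which contains the \emph{head variable} $x$. The \emph{length} of $V$ is the sum of the lengths of these lists. A view of length at most $m$ thus has at most $m$ atoms and at most $m$ variables. A \emph{match of $V$ at $a$} in $\bA$ is a map from the variables of $V$ to $A$ that sends $x$ to $a$ and every atom of the body into $\db(\bA)$. We write $a\in V(\bA)$ if there is such a match.

\section{Definition of the Logic}\label{sec:def}

Let $\cV$ be a finite set of views over $\sigma$. The \ucv{} formulas over $\cV$ are built from atoms $V(z)$, with $V\in\cV$ and $z$ a variable, by means of $\neg$, $\wedge$ and $\exists$. The \emph{type} of an element $a$ of $\bA$ is
\[
\tp_{\bA}(a)=\{V\in\cV : a\in V(\bA)\}.
\]
The following standard observation is also the starting point in \cite{BDT}.

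\begin{lemma}\label{lem:types}
If the same types occur in $\bA$ and in $\bB$, then $\bA$ and $\bB$ are models of the same \ucv{} formulas over $\cV$.
\end{lemma}

\begin{proof}
Call valuations in $\bA$ and $\bB$ \emph{similar} if they give each variable values of the same type. Every valuation in one structure has a similar one in the other. Similar valuations satisfy the same formulas, by induction: atoms and connectives are immediate, and a witness for $\exists z$ in one structure is answered by any element of the same type in the other.
\end{proof}

\section{Decidability of UCV Queries}\label{sec:main}

We now state the theorem of \cite{BDT}, with explicit bounds.

\begin{theorem}\label{th:main}
Let $\phi$ be a \ucv{} formula with $k$ views, each of length at most $m$, over a vocabulary of $p$ symbols. If $\phi$ has a model, finite or infinite, then it has one with at most
\[
2^{4(km)^{m+1}}
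\]
elements. Consequently it has one with at most $2^{2^{q(p,m)}}$ elements, where $q(p,m)=pm(m+1)^2+2$.
\end{theorem}

We record the consequences first. The first two assertions below are those drawn in \cite{BDT}.

\begin{corollary}\label{cor:complexity}
\ucv{} is finitely controllable, and its satisfiability problem is in 2-NEXPTIME. For each fixed bound on the length of views, the problem is in NEXPTIME.
\end{corollary}

\begin{proof}
Finite controllability is immediate. Let $n$ be the size of the input, including the view definitions, so that $k,m\le n$. A structure with at most $N=2^{4(km)^{m+1}}$ elements can be guessed, and $\phi$ evaluated in it, in time $N^{O(n)}$. This is doubly exponential in $n$, and singly exponential when $m$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cV$ be the set of views of $\phi$ and let $\bA$ be a model of $\phi$. By Lemma~\ref{lem:types}, it suffices to build a small structure $\bB$ in which the same types occur. We give the construction and count its elements. The three facts that make it correct are proved afterwards, as Subproperties~\ref{sp:closed}--\ref{sp:views}.

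\medskip\noindent\emph{The witnesses}

\smallskip\noindent
Let $F$ consist of a unary function symbol $f_{V,y}$ for each $V\in\cV$ and each variable $y$ of $V$ other than its head variable $x$. Given an element $e$ of a set on which these symbols are interpreted, the \emph{justification set} $J(V,e)$ is the set of tuples obtained from the body of $V$ by the substitution
\[
x\mapsto e,\qquad y\mapsto f_{V,y}(e)\quad(y\ne x).
\]
Interpret the symbols on $A$ as Skolem functions. That is, if $a\in V(\bA)$, choose one match of $V$ at $a$ and let $f_{V,y}(a)$ be its value at $y$. Otherwise let $f_{V,y}(a)=a$. Then
\begin{equation}\label{eq:skolem}
V\in\tp_{\bA}(a)\quad\Longrightarrow\quad J(V,a)\subseteq\db(\bA).
\end{equation}

\medskip\noindent\emph{The representatives}

\smallskip\noindent
Let $F_d$ be the set of words of length at most $d$ over $F$. Words act on $A$ by composition, the empty word being the identity. Put
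\[
a\equiv_d a'\quad\text{iff}\quad
\tp_{\bA}(g(a))=\tp_{\bA}(g(a'))\ \text{ for all } g\in F_d .
\]
Thus $\equiv_0$ is equality of types, $\equiv_{d+1}$ refines $\equiv_d$, and
\begin{equation}\label{eq:step}
a\equiv_{d+1}a'\quad\Longrightarrow\quad f(a)\equiv_d f(a')\qquad(f\in F).
\end{equation}
Choose a representative in each class of $\equiv_m$, and write $\rho(a)$ for the one in the class of $a$. The elements within $d$ steps of a representative form the set
\[
C_d=\{g(\rho(a)) : a\in A,\ g\in F_d\}.
\]

\medskip\noindent\emph{The finite model}

\smallskip\noindent
Let $\mathbb{Z}_{m+1}=\{0,\dots,m\}$, with addition modulo $m+1$. The universe of $\bB$ is
\[
B=\bigl\{(i;a_0,\dots,a_m) : i\in\mathbb{Z}_{m+1},\
a_d\in C_d \text{ and } a_d\equiv_{m-d}a_0 \text{ for } 0\le d\le m\bigr\}.
\]
We call $i$ the \emph{counter} of such an element and $a_d$ its \emph{entry $d$}. Each $f\in F$ acts on $B$ (see Subproperty~\ref{sp:closed}) by
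\begin{equation}\label{eq:shift}
f(i;a_0,\dots,a_m)=\bigl(i+1;\ \rho(f(a_0)),\,f(a_0),\dots,f(a_{m-1})\bigr).
\end{equation}
All entries of an element $b\in B$ have the same type in $\bA$, which we denote by $\tau(b)$. We give $b$ the justification sets that this type calls for:
\[
\db(\bB)=\bigcup\,\{J(V,b) : b\in B,\ V\in\tau(b)\}.
\]
By Subproperty~\ref{sp:views}, $\tp_{\bB}(b)=\tau(b)$ for all $b$. Hence every type occurring in $\bB$ occurs in $\bA$. Conversely, the type of $a\in A$ occurs in $\bB$ at the element $(0;\rho(a),\dots,\rho(a))$. So $\bB$ is a model of $\phi$.

\medskip\noindent\emph{The size}

\smallskip\noindent
Let $L=(km)^m$. As $|F|\le k(m-1)$, we have $|F_m|\le(|F|+1)^m\le L$. A class of $\equiv_m$ is determined by a list of $|F_m|$ types, so there are at most $2^{kL}$ representatives, and $|C_d|\le L\,2^{kL}$ for $d\le m$. Since $2L\le 2^{kL}$,
\[
|B|\le(m+1)\bigl(L\,2^{kL}\bigr)^{m+1}
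\le\bigl(2L\,2^{kL}\bigr)^{m+1}
\le 2^{2kL(m+1)}\le 2^{4(km)^{m+1}}.
\]
For the second bound, first rename the variables of each view so that they are among $x_1,\dots,x_m$, with head variable $x_1$, and merge views that become identical. A view is then determined by listing, for each of its at most $m$ argument positions, a relation symbol and a variable. So $k\le(pm+1)^m\le2^{pm^2}$. This gives $km\le 2^{pm(m+1)}$ and $4(km)^{m+1}\le 2^{q(p,m)}$.
\end{proof}

We turn to the correctness of the construction.

\begin{subproperty}[Closure]\label{sp:closed}
If $b\in B$ and $f\in F$, then $f(b)\in B$.
\end{subproperty}

\begin{proof}
Let $b=(i;a_0,\dots,a_m)$. Entry $0$ of $f(b)$ is $\rho(f(a_0))\in C_0$. For $d<m$, entry $d+1$ is $f(a_d)\in C_{d+1}$, and \eqref{eq:step} gives $f(a_d)\equiv_{m-d-1}f(a_0)\equiv_m\rho(f(a_0))$.
\end{proof}

\begin{subproperty}[Projection]\label{sp:proj}
For every $S\subseteq B$ with $|S|\le m$ there is a map $\pi:B\to A$ such that
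\begin{enumerate}
\item[(a)] for all $b\in B$, $\pi(b)$ is an entry of $b$, and so $\tp_{\bA}(\pi(b))=\tau(b)$;
\item[(b)] for all $b\in S$ and $f\in F$, $\pi(f(b))=f(\pi(b))$.
\end{enumerate}
\end{subproperty}

\begin{proof}
Choose $j\in\mathbb{Z}_{m+1}$ such that $i+j\ne m$ whenever $i$ is the counter of an element of $S$. This is possible because each element of $S$ excludes just one of the $m+1$ values. Define
\[
\pi(i;a_0,\dots,a_m)=a_{i+j},
\]
the sum being taken in $\mathbb{Z}_{m+1}$. Let $b=(i;a_0,\dots,a_m)\in S$ and $d=i+j$. Then $d<m$, so $\pi(f(b))$ is entry $d+1$ of $f(b)$. By \eqref{eq:shift}, this is $f(a_d)=f(\pi(b))$.
\end{proof}

\begin{subproperty}[Correctness of the views]\label{sp:views}
For every $b\in B$, $\tp_{\bB}(b)=\tau(b)$.
\end{subproperty}

\begin{proof}
If $V\in\tau(b)$, then $J(V,b)\subseteq\db(\bB)$, and so $b\in V(\bB)$.

Conversely, let $\nu$ be a match of $V\in\cV$ at $b$ in $\bB$. The body of $V$ has $s\le m$ atoms, and $\nu$ sends the $t$th of them into some $J(U_t,b_t)$ with $U_t\in\tau(b_t)$. Take $\pi$ from Subproperty~\ref{sp:proj} for $S=\{b_1,\dots,b_s\}$. Then for each $t$,
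\[
\pi\bigl(J(U_t,b_t)\bigr)=J\bigl(U_t,\pi(b_t)\bigr)\subseteq\db(\bA),
\]
where the equality holds by (b), and the inclusion by (a) and \eqref{eq:skolem}. Hence $\pi\circ\nu$ is a match of $V$ at $\pi(b)$ in $\bA$, and $V\in\tp_{\bA}(\pi(b))=\tau(b)$.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete. To illustrate it, take the query of the introduction and the path $0\to1\to2\to\cdots$. Here $m=2$, and the only Skolem function is $f(n)=n+1$. All elements are $\equiv_2$-equivalent, and we choose $0$ as their representative. Then $C_d=\{0,\dots,d\}$, and the edges of $\bB$ are
\[
(i;0,a_1,a_2)\ \longrightarrow\ (i+1;0,1,a_1+1).
\]
Every walk runs into the directed triangle formed by the elements $b_i=(i;0,1,2)$. The triangle has no homomorphism to the path, but any two of its edges do. For instance, the projection with $j=0$ sends $b_0\to b_1\to b_2$ to $0\to1\to2$.

\section{Extending the Language}\label{sec:ext}

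Let $\ucv^{=}$ be the extension of \ucv{} that allows atoms $z=z'$ outside the views. Its decidability was conjectured at the end of \cite{BDT}. Such formulas can count elements of a type up to a threshold, and a small change to the construction preserves these counts.

\begin{theorem}\label{th:eq}
A satisfiable $\ucv^{=}$ sentence of quantifier rank $r$, with $k\ge1$ views of length at most $m$, has a model with at most $2^{4(r+1)(km)^{m+1}}$ elements. Hence satisfiability for $\ucv^{=}$ is decidable.
\end{theorem}

\begin{proof}
Let $\bA$ be a model. For each type, give the numbers $1,2,\dots$ to $r$ distinct elements of that type, or to all of them if there are fewer. Give all other elements the number $0$. The \emph{colour} of an element is the pair of its type and its number. A colour is \emph{private} if its number is not $0$, so that just one element of $A$ has it.

Build $\bB$ as before, but with colours in place of types in the definition of $\equiv_d$. All entries of an element $b\in B$ now have the same colour, which we call the colour of $b$, and the same colours occur in $A$ and $B$. There are at most $(r+1)2^k\le2^{(r+1)k}$ colours, so the earlier count gives the stated bound.

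Let $\eta:B\to B'$ identify, for each private colour, all elements of that colour, and put $\db(\bB')=\eta(\db(\bB))$. We claim that $\tp_{\bB'}(\eta(b))=\tau(b)$. If $V\in\tau(b)$, then $\eta(J(V,b))$ gives a match of $V$ at $\eta(b)$. Conversely, a match of $V$ at $\eta(b)$ lies in at most $m$ sets $\eta(J(U_t,b_t))$ with $U_t\in\tau(b_t)$. The projection $\pi$ for these $b_t$ preserves colours, so it is constant on each private colour and factors as $\pi'\circ\eta$. As in Subproperty~\ref{sp:views}, $\pi'$ carries the match to a match at $\pi(b)$ in $\bA$, whence $V\in\tau(b)$.

It follows that each type has either the same number of elements in $\bA$ and $\bB'$, or at least $r$ in both. Consider the $r$-round Ehrenfeucht--Fra\"iss\'e game on the two unary structures defined by the views. Duplicator wins it by answering each new element with a new element of the same type. So $\bB'$ is a model of the sentence.
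\end{proof}

\section{Related Work}\label{sec:related}

The proof in \cite{BDT} enumerates all views of length at most $m$ and passes the model through five transformations. These unfold it into a forest, rename elements twice, take copies, and link the leaves of the pruned copies to roots along a regular graph of large girth. That graph is supplied by a theorem of extremal graph theory, and the last step is verified by cutting matches into parts and relocating them. We have kept from \cite{BDT} the reduction to types and the notion of a justification set.

Ten Cate and Segoufin \cite{tCS} relate \ucv{} to the more expressive unary negation fragment. They prove the finite model property for that fragment by a reduction to modal logic and Otto's locally acyclic covers \cite{Otto}. They also decide it in 2-EXPTIME, which is better than the general bound in Corollary~\ref{cor:complexity}. Doubly exponential models for the guarded negation fragment \cite{BtCS} rest on the covers of B\'ar\'any, Gottlob and Otto \cite{BGO}, which generalise Rosati's finite chase \cite{Rosati}. Guarded negation with constants can also express the counts of Section~\ref{sec:ext}, so we claim no priority for the decidability statement there. Danielski and Kiero\'nski \cite{DK} obtain doubly exponential models for unary negation with equivalence relations by building components and joining copies of them. All these results are more general than Theorem~\ref{th:main}, and their proofs are considerably longer. Fiuk's simple probabilistic proof \cite{Fiuk} concerns the guarded and triguarded fragments, which do not contain the negations of arbitrary conjunctive views.

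The shortest earlier argument we know for the central step is the coloured blocking of Gogacz, Ib\'a\~nez-Garc\'ia and Murlak \cite[Section 3]{GIM}, given for description logics. It unravels a model, colours the tree so that nearby elements differ, and redirects edges between isomorphic neighbourhoods. A match is then repaired one redirected edge at a time, by an induction with a case analysis. In our proof, definition \eqref{eq:shift} replaces the unravelling, colouring and redirection, and a single projection replaces the repair. Relations of any arity need no encoding, and the size bound is read off from the definition of $B$.

Several of our ingredients have precedents. Skolem terms with bounded memory and a cyclic counter appear in \cite{Rosati,BGO}. The strategy of supplying all witnesses while mapping small parts back to the original model, with types preserved, is explicit in \cite{DK}. Equivalences that lose one level of depth at each step are familiar from bounded bisimulation and are used in \cite{GIM}. Avoiding one residue class of levels is the shifting technique of Baker \cite{Baker}. Products that keep a good coordinate for each small substructure occur in the restricted homomorphism dualities of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}. What we have not seen elsewhere is the combination \eqref{eq:shift}: a shift register in the style of de Bruijn whose entries are elements of the given model, so that the maps back to that model are just projections.

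\section{Summary and Further Work}\label{sec:summary}

We have proved the bounded model property of \ucv{} by one explicit construction and three short verifications, and have extended the proof to equality outside the views. The argument depends on the Skolem functions being unary, since each witness then inherits its counter from a single element. It would be interesting to find an equally short construction for guarded negation, where witnesses depend on tuples.

\begin{thebibliography}{99}

\bibitem{BDT}
J.~Bailey, G.~Dong and A.~W.~To.
Logical queries over views: decidability and expressiveness.
\emph{ACM Transactions on Computational Logic} 11(2), 2010. arXiv:0803.2559.

\bibitem{Baker}
B.~S.~Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{Journal of the ACM} 41(1), 1994.

\bibitem{BGO}
V.~B\'ar\'any, G.~Gottlob and M.~Otto.
Querying the guarded fragment.
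\emph{Logical Methods in Computer Science} 10(2:3), 2014. arXiv:1309.5822.

\bibitem{BtCS}
V.~B\'ar\'any, B.~ten Cate and L.~Segoufin.
Guarded negation.
\emph{Journal of the ACM} 62(3), 2015.

\bibitem{tCS}
B.~ten Cate and L.~Segoufin.
Unary negation.
\emph{Logical Methods in Computer Science} 9(3:25), 2013. arXiv:1309.2069.

\bibitem{DK}
D.~Danielski and E.~Kiero\'nski.
Unary negation fragment with equivalence relations has the finite model property.
In \emph{Proceedings of LICS}, 2018. Extended version: arXiv:1802.01318.

\bibitem{Fiuk}
O.~Fiuk.
Random models and the guarded fragment.
In \emph{Proceedings of STACS}, 2026. Extended version: arXiv:2601.05247.

\bibitem{GIM}
T.~Gogacz, Y.~Ib\'a\~nez-Garc\'ia and F.~Murlak.
Finite query answering in expressive description logics with transitive roles.
In \emph{Proceedings of KR}, 2018. arXiv:1808.03130.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
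Grad and classes with bounded expansion III. Restricted graph homomorphism dualities.
\emph{European Journal of Combinatorics} 29(4), 2008.

\bibitem{Otto}
M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Annals of Pure and Applied Logic} 130, 2004.

\bibitem{Rosati}
R.~Rosati.
On the finite controllability of conjunctive query answering in databases under open-world assumption.
\emph{Journal of Computer and System Sciences} 77(3), 2011.

\end{thebibliography}

\end{document}
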